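\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cyl}{\operatorname{cyl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Self-associated sets and algebraic correspondences]
{Self-associated point sets and algebraic correspondences on
Calabi--Yau double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
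\maketitle

\section{Introduction}

Let $n\geq 3$, and let $B$ be a set of $2n+2$ points of $\PP^n$ in general
position, that is, with no $n+1$ of them on a hyperplane. The set $B$ is called
\emph{self-associated} if it fails to impose independent conditions on quadrics
(see \cite{DO}, \cite{EP}). Examples are Cayley octads in $\PP^3$ and general
hyperplane sections of canonical curves. We attach to such a set
\begin{enumerate}
\item the double covering $X$ of the dual projective space branched along the
$2n+2$ hyperplanes given by $B$, which is a Calabi--Yau variety with quotient
singularities, and
\item the variety $C$ of quadrics of rank three containing $B$.
\end{enumerate}

When $n=3$ and $C$ is a smooth plane quartic, Terasoma \cite{T} proved that a
family of rational curves on $X$ induces an injection
$H^1(C,\QQ)(-1)\to H^3(X,\QQ)$. According to \cite{T}, the same correspondence
occurs in unpublished work of Dolgachev and Merkmann. In this paper we extend
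the theorem to every dimension, and we determine the image and the cokernel.

The dual of a quadric of rank three is a conic. The conics given by the points
of $C$ lift to $X$, and the lifts are parameterized by a double covering
$C^\#$ of $C$. They are the images of the lines on the Kummer covering $Y$ of
$X$, which is a smooth intersection of $n+1$ quadrics in $\PP^{2n+1}$. We call
$B$ \emph{regular} if the scheme $F$ of lines on $Y$ is smooth. A general
self-associated set is regular, and so is every octad considered in \cite{T}.
We write $H=H^n(X,\QQ)^-$, where the minus sign denotes the anti-invariant part
under the covering involution.

\begin{theorem}[Theorems \ref{thm:split} and \ref{thm:inj}]\label{A}
Let $B\subset\PP^n$ be a self-associated set in general position, $n\geq3$.
\begin{enumerate}
\item The variety $C$ has pure dimension $n-2$. There is an orthogonal
decomposition of Hodge structures $H=H_+\oplus H_-$, induced by a decomposition
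of Chow motives, with
$$
h^{n-p,p}(H_\pm)=\frac12\binom np\left(\binom np\pm1\right).
$$
The summand $H_-$ is supported on the union of the lifted conics.
\item If $B$ is regular, then the cylinder map
$$
\cyl:H^{n-2}(C^\#,\QQ)^-(-1)\to H^n(X,\QQ)
$$
is injective and its image is $H_-$. It multiplies the cup product by
$-2^{n+1}$.
\end{enumerate}
\end{theorem}

For $n=3$, part (2) gives the theorem of \cite{T}. For $n=4$ the two summands
have Hodge numbers $(1,10,21,10,1)$ and $(0,6,15,6,0)$. Regularity cannot be
dropped from (2) (Section \ref{sec:ex}). Self-association is also needed, at
least locally: among the small deformations of $B$, the self-associated ones are
exactly those along which $H_-$ remains a Hodge substructure
(Proposition \ref{prop:locus}).

Terasoma also showed, with the help of a computer, that for $n=3$ the cokernel of
the cylinder map is not the primitive third cohomology of a family of abelian
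threefolds. Our second theorem strengthens this, and shows that the decomposition
above cannot be refined.

\begin{theorem}[Theorem \ref{thm:mon} and Corollary \ref{cor:mon}]\label{B}
The connected algebraic monodromy group of $H$ over the family of self-associated
sets is $Sp(H_+)\times Sp(H_-)$ for odd $n$, and $SO(H_+)\times SO(H_-)$ for even
$n$. For very general $B$ the following hold.
\begin{enumerate}
\item $H_+$ and $H_-$ are irreducible, and $X$ satisfies the generalized Hodge
conjecture.
\item The cokernel $H_+$ of $\cyl$ in $H$ does not belong to the tensor category
generated by the cohomology of abelian varieties.
\item If $n$ is odd, every power of $X$ satisfies the Hodge conjecture.
\end{enumerate}
\end{theorem}

We do not prove (3) for even $n$. Nor do we know whether the condition
$\dim C=n-2$ forces $B$ to be self-associated in every dimension.

Let us compare with earlier work. If $B$ lies on a rational normal curve, then
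$H$ is the $n$-th exterior power of the first cohomology of a hyperelliptic curve
(\cite{T1}, \cite{GSSZ}, \cite{SXZ}); the proof in \cite{T} is a specialization
to this case. Over the space of \emph{all} sets in general position, the
monodromy is Zariski dense in the symplectic or orthogonal group of $H$
(\cite{GSSZ}, \cite{SXZ}). Association of point sets is known to give a duality
of hypergeometric integrals (see \cite{KM}). A geometric form of this duality is
coordinatewise multiplication on a product of two diagonal complete
intersections. That this gives isomorphisms between character spaces in
cohomology is proved in \cite{OA}, which also refers to earlier work of Aoki and
Terasoma \cite{T1}. We use the same multiplication map.

The starting point of this paper is that, for a self-associated set, the resulting
correspondence can be represented by a cycle made of the diagonal and the pairs
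of points on a line of $Y$. It acts as an involution, whose eigenspaces are
$H_\pm$. Injectivity comes from a second identity of cycles, on $F\times F$,
similar in form to Voisin's relation for the lines on a cubic fourfold
\cite{V2}. The passage to Chow motives uses her method of spreading cycles
\cite{V1}, and the monodromy is computed by Lefschetz's method as in \cite{De2}.

Section \ref{sec:quad} deals with quadrics of rank three and lines. The involution
is constructed in Section \ref{sec:gale} and computed in Section \ref{sec:jac}.
Injectivity is proved in Section \ref{sec:inj} and Theorem \ref{B} in Section
\ref{sec:mon}. Section \ref{sec:ex} contains two examples.

\begin{notation}
We work over $\CC$. Cohomology and Chow groups have rational coefficients. Put
$N=2n+2$. For $x,y\in\CC^N$ we write $xy=(x_iy_i)_i$ and
$\langle x,y\rangle=\sum x_iy_i$. The product in a symmetric algebra is written
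$\odot$. The smooth quadric $\langle z,z\rangle=0$ in $\PP^{N-1}$ is denoted by
$Q$, and $h$ is the hyperplane class. The group $G=\{\pm1\}^N/\{\pm1\}$ acts on
$\PP^{N-1}$ by sign changes. We put $\chi(g)=\prod g_i$, $G_0=\ker\chi$ and
$\pi=|G|^{-1}\sum_g\chi(g)g$. A superscript $\chi$ denotes the image of the
projector $\pi$.
\end{notation}

\section{Self-associated sets and quadrics of rank three}\label{sec:quad}

\subsection{Kummer coverings}
Let $B=\{b_1,\dots,b_N\}\subset\PP(V)$ be in general position, with
$\dim V=n+1$, and choose representatives $\tilde b_i\in V$. Evaluation at the
$\tilde b_i$ identifies $V^*$ with a subspace $A\subset\CC^N$. It belongs to the
open set $\Gr^\circ\subset\Gr(n+1,N)$ on which no Pl\"ucker coordinate vanishes.
This open set is stable under $A\mapsto A^\perp$. A nonzero vector of $A$ has at
most $n$ zero coordinates, so
\begin{equation}\label{nz}
xy\neq0\qquad(0\neq x\in A,\quad 0\neq y\in A',\quad A,A'\in\Gr^\circ).
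\end{equation}
The Kummer covering is
$$
Y_A=\{u\in\PP^{N-1}\mid u^2\in A\},
$$
with equations $\langle y,u^2\rangle=0$ for $y\in A^\perp$. A singular point is a
point $u\in Y_A$ such that $uy=0$ for some nonzero $y\in A^\perp$. By \eqref{nz}
there is none, so $Y_A$ is a smooth complete intersection of dimension $n$ and
degree $2^{n+1}$. We have $Y_A/G=\PP(A)$, and $u\mapsto(u^2,\prod u_i)$
identifies $Y_A/G_0$ with $X$. Thus
$$
H=H_A=H^n(Y_A)^\chi .
$$
By the Lefschetz theorem, $G$ acts trivially on $H^i(Y_A)$ for $i\neq n$.

Any $2n+1$ points of $B$ impose independent conditions on quadrics, because $2n$
of them lie on a pair of hyperplanes that misses the remaining one. Hence $B$ is
self-associated if and only if there is a nontrivial relation
$\sum c_i\,\tilde b_i\odot\tilde b_i=0$. The relation is then unique up to a
scalar, and every $c_i$ is nonzero. After rescaling the $\tilde b_i$ we have
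$c_i=1$, which means $A=A^\perp$.

Let $\Sigma$ be one of the two families of maximal isotropic subspaces of
$\CC^N$. It is a rational homogeneous variety, hence simply connected. Changing
the sign of one $\tilde b_i$ exchanges the two families, so all self-associated
sets come from $\Sigma^\circ=\Sigma\cap\Gr^\circ$. This set is not empty, since
$N$ points on a rational normal curve are self-associated. The words ``general''
and ``very general'' refer to $\Sigma^\circ$.

\subsection{Lines and conics}
Let $A\in\Sigma^\circ$ and $Y=Y_A$. The quadrics containing $B$ form the kernel
$L$ of the multiplication map $\Sym^2A\to\CC^N$, and $\dim L=\binom n2$. By
\eqref{nz}, $L$ has no element of rank one or two. Quadrics of rank at most three
form a projective variety of dimension $3n-1$, and $\PP(L)$ has codimension
$2n+1$, so $C\subset\PP(L)$ is not empty.

Let $F\subset\Gr(2,N)$ be the scheme of lines on $Y$, and let
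$F\xleftarrow{p}P\xrightarrow{q}Y$ be the universal line. A plane $S\subset\CC^N$
with basis $u,v$ belongs to $F$ if and only if
\begin{equation}\label{line}
u^2,\ uv,\ v^2\in A .
\end{equation}
By \eqref{nz}, no two nonzero vectors of $S$ have product zero. Every element of
$\Sym^2S$ is a product, so the three vectors in \eqref{line} span a space $S^2$
of dimension three.

The quadric $u^2\odot v^2-uv\odot uv$ belongs to $C$. Its dual conic consists of
the points $(su+tv)^2$, and so it is the image of the line $\PP(S)$ in $\PP(A)$.
Conversely, a point of $C$ can be written as $x\odot y-w\odot w$ with $xy=w^2$.
Then $(x,w,y)=(u^2,uv,v^2)$, where each pair $(u_i,v_i)$ is determined up to
sign. We obtain a bijective morphism $F_{\rm red}/G\to C$. We put
$C^\#=F_{\rm red}/G_0$. It parameterizes the images in $X$ of the lines of $Y$,
and $H^*(C^\#)^-=H^*(F)^\chi$.

For any $A\in\Gr^\circ$, \eqref{nz} shows that
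$$
m:Y_A\times Y_{A^\perp}\to Q,\qquad(u,v)\mapsto uv
$$
is a morphism. It is finite because $m^*\mathcal O(1)=\mathcal O(1,1)$ is ample.
It is flat because both sides are smooth of dimension $2n$. For
$A\in\Sigma^\circ$ we have $\PP(A)\subset Q$, and we put
$$
\Gamma=m^{-1}(\PP(A))\subset Y\times Y .
$$
This scheme has pure dimension $n$ and contains the diagonal $\Delta$. By
\eqref{line} we have an isomorphism of schemes
\begin{equation}\label{gamma}
\Gamma\setminus\Delta\simeq(P\times_FP)\setminus\Delta_P .
\end{equation}

\begin{proposition}\label{prop:F}
Let $A\in\Sigma^\circ$.
\begin{enumerate}
\item $F$ has pure dimension $n-2$. The group $G$ acts freely on the set of lines
contained in no coordinate hyperplane, and this set is dense in $F$.
\item $H^j(F)^\chi=0$ for $j\leq n-4$.
\item $G$ acts transitively on the connected components of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
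(1) The dimension is given by \eqref{gamma}. Since $\Gamma\to\PP(A)$ is finite,
the lines in a coordinate hyperplane form a set of dimension at most $n-3$. Suppose
that a sign change preserves $S$. It acts on $S$ as a scalar, since eigenvectors
with opposite eigenvalues have product zero. If $S$ lies in no coordinate
hyperplane, the sign change is therefore trivial in $G$.

(2) The complement $W$ of $\Gamma$ in $Y\times Y$ is smooth of dimension $2n$. It
is covered by the $n+1$ affine open sets $\langle y,uv\rangle\neq0$, where $y$
runs over a basis of $A$. Hence $H^i(W)=0$ for $i>3n$, and $H^i_c(W)=0$ for
$i<n$. So $H^i(Y\times Y)\simeq H^i(\Gamma)$ for $i\leq n-2$. Now $\Delta$ is a
retract of $\Gamma$, and $\Gamma\setminus\Delta$ is a bundle of affine lines over
$P$. Therefore, equivariantly for the diagonal action of $G$,
$$
H^i(Y\times Y)\simeq H^i(Y)\oplus H^{i-2}(F)\oplus H^{i-4}(F)\qquad(i\leq n-2).
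$$
The action on the left side is trivial, which proves (2).

(3) For $n\geq4$, the case $i=2$ of this formula shows that $F$ is connected. For
$n=3$, the quotient $F/G$ is homeomorphic to the plane curve $C$, which is
connected.
\end{proof}

\subsection{Regular sets}
\begin{definition}
We call $B$, or $A\in\Sigma^\circ$, \emph{regular} if the scheme $F$ is smooth.
\end{definition}

The tangent space of $F$ at $S$ is the kernel of the differential of
\eqref{line},
$$
\Hom(S,\CC^N/S)\to\Hom(\Sym^2S,\CC^N/A).
$$
These spaces have dimensions $4n$ and $3n+3$. Since $A$ is dual to $\CC^N/A$, the
dual of the cokernel is
$$
K_S=\{(a,b,c)\in A^3\mid au+bv=bu+cv=0\}.
$$
Thus $\dim T_SF=n-3+\dim K_S$. As $K_S$ always contains $(v^2,-uv,u^2)$,
Proposition \ref{prop:F} gives
\begin{equation}\label{smooth}
F\text{ is smooth at }S\iff K_S=\CC\,(v^2,-uv,u^2).
\end{equation}

\begin{proposition}\label{prop:reg}
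\begin{enumerate}
\item A general self-associated set is regular.
\item If $n=3$ and the determinant defines a smooth quartic in $\PP(L)$, then $B$
is regular and no line of $Y$ lies in a coordinate hyperplane.
\item Let $B$ be regular and let $S,S'\in F$ lie in different $G$-orbits. Then the
multiplication map $S\otimes S'\to\CC^N$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By generic smoothness it is enough to show that the scheme of pairs $(S,A)$
with $A\in\Sigma^\circ$ and $S^2\subset A$ is smooth. Pairs consisting of an
isotropic $3$-space and an element of $\Sigma$ containing it form a smooth bundle
over the isotropic $3$-spaces. So our scheme is smooth over the scheme of those
$S$ for which $S^2$ is isotropic. The latter is defined by the vanishing of the
binary quartic $\sum l_i^4$, where $l_i=su_i+tv_i$. Three of the $l_i$ are pairwise
independent, since otherwise $S$ would contain two nonzero vectors with product
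zero. Hence the forms $sl_i^3$ and $tl_i^3$ span all binary quartics, and the five
equations have independent differentials.

(2) Let $e\in\PP(V)$ be the vertex of the quadric attached to $S\in F$. Then $S^2$
is the space of linear forms vanishing at $e$. The differential of the determinant
at this quadric is evaluation at $e$, up to a scalar. So $e$ is not a base point of
$L$. In particular $e\neq b_i$, that is, $(u_i,v_i)\neq(0,0)$ for every $i$. An
element of $K_S$ therefore has the form $\lambda(v^2,-uv,u^2)$ with
$\lambda\in\CC^N$ and $\lambda S^2\subset A^\perp$. The linear form
$\sum\lambda_i\,\tilde b_i\odot\tilde b_i$ on $\Sym^2A$ vanishes on $L$ and on the
quadrics through $e$. These span $\Sym^2A$, so the form is zero and all the
$\lambda_i$ are equal. Now apply \eqref{smooth}.

(3) By \eqref{nz}, a nonzero element of the kernel has rank two. In suitable
bases it gives $uv'=vu'$. Then $(v'^2,-u'v',u'^2)\in K_S$. By \eqref{smooth} we
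may scale $(u',v')$ so that $(u'^2,u'v',v'^2)=(u^2,uv,v^2)$. Thus
$(u'_i,v'_i)=\pm(u_i,v_i)$ for every $i$, and $S'\in GS$.
\end{proof}

\section{Gale correspondence and the cylinder map}\label{sec:gale}

Let $\Lambda,\Lambda'\in\CH^n(Q)$ be the classes of the two families of
$n$-planes, with $\Lambda$ corresponding to $\Sigma$, and put
$\epsilon=\Lambda-\Lambda'$. We have
\begin{equation}\label{eps}
\Lambda+\Lambda'=h^n,\qquad h\epsilon=0,\qquad g^*\epsilon=\chi(g)\epsilon
\quad(g\in G).
\end{equation}

\begin{definition}
The \emph{Gale correspondence} of $A\in\Gr^\circ$ is
$$
\sigma_A=2^{-n-1}m^*\epsilon\in\CH^n(Y_A\times Y_{A^\perp}).
$$
\end{definition}

Since $m(gu,v)=m(u,gv)=g\,m(u,v)$, we have
$\sigma_A=\pi\circ\sigma_A=\sigma_A\circ\pi$. The classes $\sigma_A$ come from one
cycle on the total space over $\Gr^\circ$. So the maps $H_A\to H_{A^\perp}$ form a
morphism of variations of Hodge structure. For $A\in\Sigma^\circ$ we write
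$\sigma=\sigma_A$. It is a symmetric correspondence on $Y$, hence self-adjoint on
$H$.

Let $\tilde F$ be a $G$-equivariant resolution of $F_{\rm red}$, with
$\tilde F=F$ if $B$ is regular. The universal line over $\tilde F$ defines
$G$-equivariant correspondences $\cyl=q_*p^*$ and $\cyl^t=p_*q^*$, which give
$$
\cyl:H^{n-2}(\tilde F)^\chi(-1)\to H,\qquad
\cyl^t:H\to H^{n-2}(\tilde F)^\chi(-1).
$$
For regular $B$, the first is the cylinder map of the family of curves on $X$
parameterized by $C^\#$. Let $\nu$ be the correspondence on $\tilde F$ that
multiplies each component by its multiplicity in $F$. If $B$ is regular, then
$\nu=1$.

\begin{proposition}\label{prop:key}
For every $A\in\Sigma^\circ$ we have, in $\CH^n(Y\times Y)$,
\begin{equation}\label{key}
\pi\circ\cyl\circ\,\nu\circ\cyl^t\circ\,\pi=2^n(\sigma-\pi).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gamma}, the cycle of $\Gamma$ is $k\Delta+\cyl\circ\,\nu\circ\cyl^t$ for
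some integer $k$. Since $m$ is flat, its class is also $m^*\Lambda$. So
\eqref{eps} gives
$$
k\Delta+\cyl\circ\,\nu\circ\cyl^t=\tfrac12(h_1+h_2)^n+2^n\sigma ,
$$
where $h_1,h_2$ are the hyperplane classes of the two factors. Both $\cyl^t$ and
$\sigma$ vanish on $H^0(Y)$, so $k=\frac12\deg Y=2^n$. Composing with $\pi$ on
both sides kills $(h_1+h_2)^n$ and gives \eqref{key}.
\end{proof}

\section{Jacobian rings and the decomposition of $H$}\label{sec:jac}

For $A\in\Gr^\circ$, let $E_p$ be the space of polynomials of bidegree $(p,p)$ in
$(x,y)\in A\times A^\perp$. Put
$$
E=\bigoplus_{p\geq0}E_p,\qquad R=E/(x_1y_1,\dots,x_Ny_N).
$$
We identify a tangent vector $\kappa\in T_A\Gr=\Hom(A,\CC^N/A)$ with the form
$\langle\kappa x,y\rangle\in E_1$. We use the following description of the
infinitesimal variation of Hodge structure.

\begin{proposition}[\cite{T2}, \cite{Ko}; see also {\cite[\S6.1]{T}}, \cite{SXZ}]
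\label{prop:jac}
There are isomorphisms $H_A^{n-p,p}\simeq R_p$ for $0\leq p\leq n$, under which
the Higgs field $\theta_\kappa:H_A^{n-p,p}\to H_A^{n-p-1,p+1}$ is multiplication
by $\kappa$.
\end{proposition}

This is the $\chi$-part of the general theorem on complete intersections. Indeed
the Jacobian ideal of $\sum y_iu_i^2$, with $y\in A^\perp$, is generated by the
$u_iy_i$ and the equations of $Y_A$. The volume form has character $\chi$. So
$H_A$ corresponds to the polynomials in $x_i=u_i^2$ and $y$.

Now let $A\in\Sigma^\circ$, and let $\tau$ be the involution of $E$ and of $R$
that exchanges $x$ and $y$. The tangent space $T_A\Sigma$ consists of the
alternating forms in $E_1$.

\begin{proposition}\label{prop:sigma}
The correspondence $\sigma$ acts on $H^{n-p,p}\simeq R_p$ as $(-1)^p\tau$.
\end{proposition}

\begin{proof}
The map $\cyl^t$ has Hodge type $(-1,-1)$, so it vanishes on $H^{n,0}$. By
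\eqref{key}, $\sigma$ is the identity on $R_0$. If $A$ moves in the direction
$\kappa$, then $A^\perp$ moves in the direction $\kappa'$ determined by
$\langle\kappa x,y\rangle+\langle x,\kappa'y\rangle=0$. This says that
$\kappa'=-\tau(\kappa)$. The maps $\sigma_A$ form a morphism of variations over
$\Gr^\circ$, so
$$
\sigma\circ\theta_\kappa=\theta_{-\tau(\kappa)}\circ\sigma\qquad(\kappa\in E_1).
$$
The proposition follows, because $R$ is generated by $R_1$.
\end{proof}

In particular $\sigma^2=1$ on $H$. Let $H_\pm$ be the $(\pm1)$-eigenspace. The two
eigenspaces are orthogonal Hodge substructures.

\begin{theorem}\label{thm:split}
Let $A\in\Sigma^\circ$.
\begin{enumerate}
\item $h^{n-p,p}(H_\pm)=\frac12\binom np\left(\binom np\pm1\right)$. In particular
$\dim H_\pm=\frac12\left(\binom{2n}n\pm2^n\right)$.
\item $H_-$ is contained in the image of $\cyl$.
\item The classes $\frac12(\pi\pm\sigma)$ are orthogonal idempotents in
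$\CH^n(Y\times Y)$. The Chow motive $(Y,\frac12(\pi-\sigma))$ is a direct summand
of $\mathfrak h(\tilde F)(-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The ring $E$ is the coordinate ring of the Segre embedding of
$\PP^n\times\PP^n$, so it is Cohen--Macaulay of dimension $2n+1$. We have
$\sum x_iy_i=0$ in $E$. By \eqref{nz}, the elements $x_iy_i$ with $i\leq2n+1$ form
a system of parameters, hence a regular sequence. They are fixed by $\tau$. The
Koszul complex gives
\begin{align*}
\sum_p\dim R_p\,t^p&=(1-t)^{2n+1}\sum_p\binom{n+p}n^2t^p=\sum_p\binom np^2t^p,\\
\sum_p\tr(\tau|R_p)\,t^p&=(1-t)^{2n+1}\sum_p\binom{n+p}nt^p=(1-t)^n .
\end{align*}
So $\sigma$ has trace $\binom np$ on $H^{n-p,p}$, which has dimension
$\binom np^2$.

(2) For $\alpha\in H_-$, \eqref{key} gives
$\cyl(\nu\cyl^t\alpha)=-2^{n+1}\alpha$.

(3) Let $\mathcal Y\to\Gr^\circ$ be the family of the $Y_A$. The correspondences
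$\sigma_{A^\perp}\circ\sigma_A$ are the restrictions of a class
$z\in\CH^n(\mathcal Y\times_{\Gr^\circ}\mathcal Y)$ with $z=\pi\circ z$. A point
$(u,v,A)$ lies on the graph of an element of $G$ if and only if $u^2$ and $v^2$
are proportional. The complement of these graphs is thus an open subset of a
Grassmann bundle over an open subset of $\PP^{N-1}\times\PP^{N-1}$. Its Chow ring
is generated by $h_1$, $h_2$ and the Chern classes of the tautological bundle on
$\Gr^\circ$. These classes are killed by $\pi$, and so are their products. Hence
$z$ vanishes on the complement.

The graphs are irreducible of codimension $n$, so $z$ is a linear combination of
them. Therefore $z=c\pi$ for some $c\in\QQ$. Restricting to $A\in\Sigma^\circ$ and
acting on $H$ gives $c=1$. Thus $\sigma\circ\sigma=\pi$, and
$\frac12(\pi\pm\sigma)$ are orthogonal idempotents. By \eqref{key}, the idempotent
$\frac12(\pi-\sigma)$ factors through $\mathfrak h(\tilde F)(-1)$.
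\end{proof}

\begin{proposition}\label{prop:locus}
Let $A\in\Sigma^\circ$, and let $A'\in\Gr^\circ$ be sufficiently close to $A$. The
parallel transport of $H_-$ is a Hodge substructure of $H_{A'}$ if and only if
$A'$ defines a self-associated set.
\end{proposition}

\begin{proof}
Let $Z$ be the germ of the locus where $H_-$ remains a Hodge substructure. Along
$Z$ so does $H_+$, and by continuity $H_+\otimes\CC$ contains $H^{n,0}$. So the
$H_-$-component of a local generator of $H^{n,0}$ vanishes on $Z$. By Propositions
\ref{prop:jac} and \ref{prop:sigma}, the differential of this component at $A$ has
rank $h^{n-1,1}(H_-)=\binom n2$. Hence $Z$ lies in a smooth germ $Z'$ of
codimension $\binom n2$.

The torus $(\CC^\times)^N$ acts on $\Gr^\circ$ without changing $B$. The relation
$\sum c_i\,\tilde b_i\odot\tilde b_i=0$ depends continuously on a self-associated
set. So the self-associated points near $A$ come from a neighbourhood of $(1,A)$
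under $(\CC^\times)^N\times\Sigma^\circ\to\Gr^\circ$, and they lie in $Z$. The
image of the differential of this map is spanned by the alternating forms and the
$x_iy_i$. It has codimension $\binom{n+2}2-(2n+1)=\binom n2$. Thus the
self-associated points fill $Z'$.
\end{proof}

\section{Injectivity of the cylinder map}\label{sec:inj}

In this section $B$ is regular. Let $\ell$ be the Pl\"ucker class of $F$, and let
$\ell_1,\ell_2$ be its pull-backs to $F\times F$.

\begin{proposition}\label{prop:second}
There is a class $\partial\in\CH^{n-3}(F\times F)$ such that
$$
\cyl^t\circ\,\sigma\circ\cyl+(\ell_1+\ell_2)\,\partial\ \in\CH^{n-2}(F\times F)
$$
is supported on the union of the graphs of the elements of $G$.
\end{proposition}

\begin{proof}
Let $U\subset F\times F$ be the complement of the graphs. Let $\rho:\mathbb P\to U$
be the $\PP^3$-bundle with fiber $\PP(S\otimes S')$, and put
$\zeta=c_1(\mathcal O_{\mathbb P}(1))$. By Proposition \ref{prop:reg}(3),
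multiplication defines a morphism $m':\mathbb P\to\PP^{N-1}$ with $m'^*h=\zeta$.
Its image lies in $Q$. Indeed, every element of $S\otimes S'$ maps to a vector
$\phi=uu'+vv'$ with $u,v\in S$ and $u',v'\in S'$, and
$$
\langle\phi,\phi\rangle=\langle u^2,u'^2\rangle+2\langle uv,u'v'\rangle
+\langle v^2,v'^2\rangle=0
$$
because $A$ is isotropic. By \eqref{eps} we have $\zeta\cdot m'^*\epsilon=0$.

The tensors of rank one form a divisor $D=(P\times P)|_U$ in $\mathbb P$. It is the
zero scheme of the determinant
$\mathcal O_{\mathbb P}(-2)\to\det S\otimes\det S'$, so its class is
$2\zeta-\ell_1-\ell_2$. On $D$ we have $m'=m\circ(q\times q)$. Therefore, on $U$,
\begin{align*}
2^{n+1}\cyl^t\circ\,\sigma\circ\cyl
&=(p\times p)_*(q\times q)^*m^*\epsilon\\
&=\rho_*\big((2\zeta-\ell_1-\ell_2)\,m'^*\epsilon\big)
=-(\ell_1+\ell_2)\,\rho_*m'^*\epsilon .
\end{align*}
Take for $\partial$ any extension of $2^{-n-1}\rho_*m'^*\epsilon$ to $F\times F$.
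The localization sequence for Chow groups gives the result.
\end{proof}

\begin{theorem}\label{thm:inj}
If $B$ is regular, then $\cyl:H^{n-2}(F)^\chi(-1)\to H$ is an isomorphism onto
$H_-$. For $\beta,\beta'\in H^{n-2}(F)^\chi$ we have
$$
\int_Y\cyl\beta\cup\cyl\beta'=-2^{n+1}\int_F\beta\cup\beta' .
$$
\end{theorem}

\begin{proof}
Let $e_j$ be the diagonal of the $j$-th connected component of $F$. The graphs
have dimension $n-2$, so the class in Proposition \ref{prop:second} is a linear
combination of the correspondences $g\circ e_j$. By Proposition \ref{prop:F}(3),
$\pi\circ e_j\circ\pi$ is independent of $j$. The sum over $j$ is $\pi$, so each
term is a multiple of $\pi$. Hence there is $c\in\QQ$ such that, for every
$\beta\in H^{n-2}(F)^\chi$,
$$
\cyl^t\sigma\cyl\beta+\pi\,\partial_*(\ell\beta)+\ell\cdot\pi\,\partial_*\beta
=c\beta .
$$
Now $\pi\,\partial_*\beta$ lies in $H^{n-4}(F)^\chi$, and $\ell\beta$ lies in its
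Poincar\'e dual $H^n(F)^\chi$. Both spaces vanish by Proposition \ref{prop:F}(2).
So
\begin{equation}\label{const}
\cyl^t\circ\,\sigma\circ\cyl=c\qquad\text{on }H^{n-2}(F)^\chi .
\end{equation}

To find $c$, choose $0\neq\alpha\in H_-$, which is possible by Theorem
\ref{thm:split}(1), and put $\beta=\cyl^t\alpha$. By \eqref{key} we have
$\cyl\beta=-2^{n+1}\alpha$. Thus $\beta\neq0$ and
$\cyl^t\sigma\cyl\beta=2^{n+1}\beta$, so $c=2^{n+1}$.

By \eqref{const}, $\cyl$ is injective and $\cyl^t$ is surjective. The image of
$\cyl$ is then the image of $\cyl\circ\cyl^t=2^n(\sigma-1)$, which is $H_-$. Since
$\sigma=-1$ on $H_-$, \eqref{const} becomes $\cyl^t\circ\cyl=-2^{n+1}$. The
projection formula gives the last assertion.
\end{proof}

The maps $Y\to X$ and $F\to C^\#$ both have degree $|G_0|$. So the same formula
holds on $X$ and $C^\#$, and Theorem \ref{A} is proved.

\section{Cokernel of the cylinder map and monodromy}\label{sec:mon}

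Let $\mathcal H=\mathcal H_+\oplus\mathcal H_-$ be the variation of Hodge
structure over $\Sigma^\circ$ with fibers $H_+\oplus H_-$. We use the following
results of \cite[\S4]{De1}. The local system $\mathcal H$ is semisimple, and so is
its connected algebraic monodromy group. Its invariant part has a flat Hodge
decomposition, and it comes from any smooth compactification of the total space.

\begin{lemma}\label{lem:inv}
Each of $\mathcal H_\pm$ has infinite monodromy and no nonzero invariant section.
\end{lemma}

\begin{proof}
If the monodromy were finite, the Hodge decomposition would be flat and the Higgs
field would vanish. By Proposition \ref{prop:sigma}, $\sigma$ is a ring
automorphism of $R$. Write $R_p^\pm$ for its eigenspaces. Then $T_A\Sigma$ maps
isomorphically onto $R_1^+$, and $R_2^-=R_1^+R_1^-$. Both $R_1^+$ and $R_2^-$ are
nonzero by Theorem \ref{thm:split}(1), since $n\geq3$. So the Higgs field along
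$\Sigma^\circ$ is nonzero on both summands.

The total space has the compactification
$\overline{\mathcal Y}=\{(u,A)\in\PP^{N-1}\times\Sigma\mid u^2\in A\}$. Let $\Phi$
be the Fermat quartic $\sum u_i^4=0$, of dimension $2n$. Then
$\overline{\mathcal Y}\to\Phi$ is the pull-back of the homogeneous bundle
$\{(x,A)\mid x\in\PP(A)\}\to Q$ by the $G$-invariant map $u\mapsto u^2$. In
particular $\overline{\mathcal Y}$ is smooth. Its higher direct images on $\Phi$
are constant with trivial $G$-action, and $G$ acts trivially on $H^i(\Phi)$ for
$i<2n$. The Leray spectral sequence gives $H^n(\overline{\mathcal Y})^\chi=0$. So
$\mathcal H$ has no invariant section.
\end{proof}

For $I\subset\{1,\dots,N\}$ with $|I|=n+1$, put
$D_I=\{A\in\Sigma\mid A\cap\CC^I\neq0\}$. These are the zero sets of the Pl\"ucker
coordinates, so their union is $\Sigma\setminus\Sigma^\circ$. Taking orthogonal
complements shows that $D_I=D_{I^c}$. The divisor $D_I$ is irreducible, being the
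image of a bundle with irreducible fibers over the quadric $Q\cap\PP(\CC^I)$.

The symmetric group $\mathfrak S_N$ acts primitively on the set of the
$\binom{2n+1}n$ partitions $\{I,I^c\}$, because the stabilizer of a partition is a
maximal subgroup. Every permutation underlies a signed permutation matrix $s$ of
determinant one. Such a matrix preserves $\Sigma$ and permutes the $D_I$
accordingly. A monomial matrix $\tilde s$ with $(\tilde su)^2=s(u^2)$ gives
isomorphisms $Y_A\to Y_{sA}$. They preserve $\chi$ and take lines to lines. By
\eqref{key} they induce isomorphisms $s^*\mathcal H_\pm\simeq\mathcal H_\pm$.

The $D_I$ are not all equal. Indeed, in terms of the standard basis, $\Sigma$
contains a subspace spanned by vectors $\mathbf e_{2j-1}\pm\sqrt{-1}\,\mathbf e_{2j}$,
$1\leq j\leq n+1$, and it lies on $D_I$ exactly when $I$ contains a pair
$\{2j-1,2j\}$. By primitivity, different partitions give different divisors.

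\begin{lemma}\label{lem:loc}
Let $T$ be the monodromy along a meridian of $D_I$. Then $T-1$ has rank one on
$H_+$ and rank one on $H_-$.
\end{lemma}

\begin{proof}
Let $A\in D_I$ lie on no other boundary divisor. A nonzero vector of $A$ with at
most $n+1$ nonzero coordinates then has support exactly $I$ or $I^c$. Hence
$A\cap\CC^I=\CC a$ and $A\cap\CC^{I^c}=\CC b$, with $a$ and $b$ of these supports.
At a singular point $u$ of $Y_A$ we have $uy=0$ for a nonzero $y\in A$. So the
singular points form two $G$-orbits, given by $u^2\in\CC a$ and $u^2\in\CC b$.

At a point with $u^2=a$, the Zariski tangent space is $\CC^{I^c}$. Up to a scalar,
the only equation with zero differential is $\langle b,u^2\rangle$, which is a
nondegenerate quadratic form on this space. So the point is an ordinary double
point, and the same holds for the other orbit. By Picard--Lefschetz theory, the
image of $T-1$ lies in the span of the vanishing cycles. Up to sign these form two
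$G$-orbits. Therefore $T-1$ has rank at most two on $H$.

Suppose $T$ is trivial on one summand. By the $\mathfrak S_N$-symmetry, all
meridians are then trivial on it. They generate $\pi_1(\Sigma^\circ)$, since
$\Sigma$ is simply connected. This contradicts Lemma \ref{lem:inv}.
\end{proof}

\begin{theorem}\label{thm:mon}
The identity component of the Zariski closure of the monodromy group of
$\mathcal H$ is $Sp(H_+)\times Sp(H_-)$ for odd $n$, and $SO(H_+)\times SO(H_-)$
for even $n$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be one of $\mathcal H_\pm\otimes\CC$, and let $M$ be its fiber.

We first show that $\mathcal V$ is irreducible. Decompose it into irreducible
local systems. By Lemma \ref{lem:loc}, a meridian $T$ of $D_I$ is nontrivial on
exactly one summand $\mathcal V_I$. This summand is generated by the image of
$T-1$. It depends only on $D_I$, since the meridians of $D_I$ are conjugate. By
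Lemma \ref{lem:inv}, every summand is of the form $\mathcal V_I$. The relation
$\mathcal V_I=\mathcal V_J$ on partitions is invariant under $\mathfrak S_N$. By
primitivity, the $\mathcal V_I$ are either all equal or all different. The second
case is impossible, because $\binom{2n+1}n>\binom{2n}n>\dim M$.

Let $\mathfrak g$ be the Lie algebra of the monodromy group of $\mathcal V$. It is
semisimple, and nonzero by Lemma \ref{lem:inv}.

If $n$ is odd, the meridians $T$ are symplectic transvections, and
$T-1\in\mathfrak g$. A Lie subalgebra of $\mathfrak{sp}(M)$ that acts irreducibly
and is generated by maps $x\mapsto(x,\delta)\delta$ is the whole of
$\mathfrak{sp}(M)$ \cite[Lemme 5.11]{De2}. Hence $\mathfrak g=\mathfrak{sp}(M)$.

If $n$ is even, the meridians are orthogonal reflections. Let $M'\subset M$ be a
nontrivial irreducible $\mathfrak g$-submodule, so that $\dim M'\geq2$. Each
meridian $T$ normalizes $\mathfrak g$ and fixes a nonzero vector of $M'$. Hence
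$TM'=M'$, and so $M'=M$. Now let $T$ be the reflection in $\delta$. The
eigenspace decomposition of $\mathfrak g\subset\mathfrak{so}(M)=\bigwedge^2M$
under $T$ has the form
$$
\mathfrak g=\mathfrak g_0\oplus(\delta\wedge W),\qquad
\mathfrak g_0\subset{\textstyle\bigwedge^2}\delta^\perp,\quad W\subset\delta^\perp .
$$
The subalgebra $\mathfrak g_0$ kills $\delta$ and preserves $W$, so
$\CC\delta+W$ is $\mathfrak g$-stable. Thus $W=\delta^\perp$. Since
$\delta\wedge\delta^\perp$ generates $\mathfrak{so}(M)$, we get
$\mathfrak g=\mathfrak{so}(M)$.

Finally, $\dim H_+>\dim H_-\geq6$, so the two Lie algebras obtained are simple and
not isomorphic. By Goursat's lemma, the monodromy Lie algebra of $\mathcal H$ is
their product.
\end{proof}

\begin{corollary}\label{cor:mon}
For very general $B$, the Hodge group of $H$ is the group in Theorem
\ref{thm:mon}, and statements (1)--(3) of Theorem \ref{B} hold.
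\end{corollary}

\begin{proof}
The Hodge group is connected and preserves $H_\pm$ and the cup product. For a very
general fiber it contains the connected monodromy group \cite{An}. So the two
groups are equal.

(1) We have $H^*(X)=H^*(\PP^n)\oplus H$. The Hodge structures $H_\pm$ are
irreducible and not isomorphic. Their Hodge coniveaus are exactly $0$ and $1$. By
Theorem \ref{thm:split}(2), $H_-$ is supported on the union of the lifted conics,
which has dimension at most $n-1$.

(2) For a Hodge structure in the tensor category generated by abelian varieties,
the Lie algebra of the Hodge group has only the types $(-1,1)$, $(0,0)$ and
$(1,-1)$. For $H_+$ this Lie algebra is $(\Sym^2H_+)(n)$ or
$(\bigwedge^2H_+)(n)$. It contains $H_+^{n,0}\otimes H_+^{n-1,1}\neq0$, which has
type $(n-1,1-n)$ with $n-1\geq2$.

(3) By the first fundamental theorem for the symplectic group, the Hodge classes
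in the tensor powers of $H$ are generated by the invariant tensors in
$H_+^{\otimes2}$ and $H_-^{\otimes2}$. These are spanned by the classes of the
cycles $\frac12(\pi\pm\sigma)$, which descend to $X\times X$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Cayley octads}
Let $n=3$, and let $B$ be a regular Cayley octad in the sense of \cite{T}. It is a
self-associated set in general position, and $C$ is a smooth plane quartic. By
Propositions \ref{prop:reg}(2) and \ref{prop:F}(1), $B$ is regular in our sense
and $C^\#\to C$ is an \'etale double covering.

Theorem \ref{thm:inj} gives $\dim H^1(C^\#)^-=6$. For a connected \'etale double
covering of a curve of genus three this dimension is $4$. So $C^\#$ consists of two
copies of $C$. The cylinder map of one copy is
$a\mapsto\frac12\cyl(a,-a)$, since $H^3(X)$ has no invariant part. We recover the
injection $H^1(C,\QQ)(-1)\to H^3(X,\QQ)$ of \cite{T}, and we see that it multiplies
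the cup product by $-8$. The cokernel has connected monodromy group $Sp_{14}$.
Corollary \ref{cor:mon} therefore implies the second main theorem of \cite{T}.

\subsection{Points on a rational normal curve}
Let $n=4$, and let $B$ consist of ten points on a rational normal quartic. Let $D$
be the hyperelliptic curve branched at these points, with involution $\iota$. Then
$X$ is a finite quotient of $D^4$, and $H\simeq\bigwedge^4H^1(D)$
\cite[\S2]{SXZ}. For $(p_1,p_2)\in D^2$, the image of
$p\mapsto(p_1,p_2,p,\iota p)$ in $X$ is a lifted conic. The curve
$\{(p,\iota p)\}$ has K\"unneth component $\pm\phi$ in $H^1(D)^{\otimes2}$, where
$\phi$ is the polarization. So the image of $\cyl$ contains
$\phi\wedge\bigwedge^2H^1(D)$. This space has dimension $28$, whereas
$\dim H_-=27$. Thus the inclusion in Theorem \ref{thm:split}(2) can be strict when
$B$ is not regular.

\end{document}
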